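\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Prob}{\textnormal{\textsc{Stochastic Stability}}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\so}{\mathsf{o}}

\begin{document}

\title{Long-run coordination is hard to predict\\ unless mistakes are logit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Stochastic stability is the standard way to predict which convention a population of error-prone players will settle on. We determine the computational complexity of this prediction in binary action pure coordination games on networks that admit a potential. We do so for every model of mistakes described by a nondecreasing, efficiently computable cost function. If all players follow the same logit rule, the problem is known to reduce to a minimum cut. We prove that in every other case it is \PSPACE-complete. This covers uniform mistakes, probit choice, and logit choice with two different precisions, however close. It is hard even to tell whether almost everyone will adopt one action or almost everyone will adopt the other. Under uniform mistakes, hardness holds on unweighted graphs with only two types of player. Strategic complementarity makes the potential easy to maximise, but it does not make the long run easy to predict.
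\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

A society must settle on one of two standards, and everybody benefits from agreeing with their neighbours. Which standard will prevail? Equilibrium analysis is silent, since both are self-enforcing. The leading answer comes from \citet{FY90}, \citet{KMR93} and \citet{Young93}. Let players best respond, let them occasionally err, and look for the profiles at which the society spends almost all of its time when errors are rare. These profiles are called \emph{stochastically stable}.

When all players have the same preferences, a risk-dominant convention is stochastically stable on every network for a wide range of error processes \citep{Peski10}. When preferences differ, the answer depends on the network and on how players err \citep{Neary12,NN17}. One may still hope for a general method that reads the answer off the game. The classical method compares spanning trees on the set of all profiles, and so takes time exponential in the number of players.

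\citet{DEGNY23} give grounds for optimism. They show that the potential of a binary action pure coordination game on a network can be maximised in polynomial time, although the same task is \NP-hard for anti-coordination games. One of their reasons for studying the potential maximiser is that it is the long-run outcome under logit choice \citep{Blume93}, and they read their results as evidence that strategic complements make coordination easier.

Logit, however, is one model of mistakes among many. In the original models of stochastic stability all errors are equally likely. In the probit model they come from normally distributed payoff shocks \citep{MW03}. Even logit players need not be equally careful. It is well understood that such details can change \emph{which} outcome is selected \citep{BL96,Blume03,Sandholm10}. We ask whether they change our ability to \emph{find} it. They do: a logit rule shared by all players is the only tractable case, unless $\textsf{P}=\PSPACE$.

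The rest of this section gives an example, summarises the results and relates them to earlier work. Section~\ref{sec:model} sets out the model. Section~\ref{sec:results} states the theorems and explains the construction behind them. The Appendix contains the proofs.

\subsection{Logit mistakes and other mistakes}\label{ssec:example}

Suppose that a mistake which loses $\ell$ units of payoff occurs with probability of order $\eps^{c(\ell)}$, where $\eps$ is small. Uniform mistakes have $c(\ell)=1$, logit has $c(\ell)=\beta\ell$, and probit has $c(\ell)=\ell^2$.

Consider a clique of $m$ players who all play $b$, and who earn $1/2$ from each neighbour they match. Suppose that outsiders give each of them a small extra incentive $f$ to play $a$. If $k$ members have already switched, the next one loses about $m/2-k-f$. The clique therefore tips with probability about $\eps$ to the power $\sum_k c(m/2-k-f)$, and the outsiders lower this exponent by about $f\,c(m/2)$.

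Now join two cliques by $J$ evenly spread edges. When one of them tips, a neighbouring clique of size $m$ receives $f=J/m$, so its exponent falls by about
\[
J\cdot\frac{c(m/2)}{m}.
\]
Under logit this does not depend on $m$, and the two cliques influence each other equally. Under uniform mistakes the smaller clique is the more impressionable, and under probit the larger one is. Edges are undirected and the game has an exact potential, but influence is no longer symmetric. We will show that any such asymmetry is enough to build a computer that is driven by mistakes.

\subsection{Summary of main results}\label{ssec:summary}

Table~\ref{tab:main} classifies the problem of deciding whether a given player chooses a given action in some stochastically stable profile.

\begin{table}[htp]
\caption{Stochastic stability in pure coordination games with a potential.}\label{tab:main}
\begin{center}
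\begin{tabular}{|l||c|l|}
\hline
model of mistakes & complexity & source\\
\hline\hline
logit, common precision & polynomial & \citet{Blume93},\\
 & & \citet{DEGNY23}\\
\hline
logit, two precisions & \PSPACE-complete & Theorem~\ref{thm:main}\\
\hline
uniform & \PSPACE-complete & Theorems~\ref{thm:main} and~\ref{thm:language}\\
\hline
probit & \PSPACE-complete & Theorem~\ref{thm:main}\\
\hline
every other cost function & \PSPACE-complete & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}
\end{table}

The difficulty is not confined to a few marginal players. It is \PSPACE-hard to distinguish societies in which $99\%$ of players choose $a$ in the long run from those in which $99\%$ choose $b$. Nor does it require elaborate payoffs. Under uniform mistakes it already appears in the language game of \citet{Neary12}, which has unweighted edges and two types of player.

The class \PSPACE{} matters here for two reasons. First, arguments about stochastic stability, such as those of \citet{Ellison00}, usually exhibit some cheap transitions and bound the cost of the others. Unless $\NP=\PSPACE$, no method can always produce an argument that is short and efficiently checkable. Second, under logit even the anti-coordination problem can be solved with an \NP{} oracle, by binary search on the potential. Unless the polynomial hierarchy collapses, changing the mistakes therefore makes the problem strictly harder than changing complements into substitutes.

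\subsection{Computation of long-run outcomes}\label{ssec:literature}

\citet{WG05} and \citet{BLR16} compute stochastically stable states of a chain whose states are listed explicitly. For a game with $n$ players there are $2^n$ states. On networks, \citet{Peski10} and \citet{Newton21} give sufficient conditions for a convention to be stable, and \citet{MS10} relate the speed of logit dynamics to cuts in the graph. \citet{AFN10} show that logit dynamics need not select the maximiser of a weighted potential. We know of no earlier hardness result for stochastic stability in binary action pure coordination games.

Several questions about dynamics \emph{without} mistakes are \PSPACE-complete. They concern sink equilibria of graphical games \citep{FP08}, majority dynamics under a prescribed updating schedule \citep{GMST16}, and synchronous majority dynamics on directed graphs \citep{CLPT20}. In those settings play can cycle, and the reductions can use the order of moves or the direction of the edges. Here the graph is undirected, the order is random, the initial state is forgotten, and every strict improvement raises the potential. The computation has to be encoded in the relative frequencies of rare events.

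\section{Coordination with mistakes}\label{sec:model}

Section~\ref{ssec:games} defines the games, following \citet{DEGNY23}. Section~\ref{ssec:stability} defines the dynamics and the outcomes that they select.

\subsection{Pure coordination polymatrix games}\label{ssec:games}

\begin{definition}
A \emph{binary action polymatrix game} has players $1,\dots,n$, placed on the vertices of an undirected graph, and a $2\times2$ game with rational payoffs on each edge. Each player picks one action from $\{a,b\}$ and collects the sum of her payoffs from the incident edges. The game is one of \emph{pure coordination} if $(a,a)$ and $(b,b)$ are strict equilibria on every edge. It is \emph{pairwise-potential} if the game on every edge has an exact potential.
\end{definition}

We write $s_i=1$ if player $i$ chooses $a$ and $s_i=0$ if she chooses $b$. Let $\Delta_i(s)$ be her payoff from $a$ minus her payoff from $b$ when the others play according to $s$. In a pure coordination game, $\Delta_i$ is nondecreasing in $s$. In a pairwise-potential game, the sum $\Phi$ of the edge potentials is an exact potential.

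Our hard instances have a particularly simple form.

\begin{definition}\label{def:threshold}
A \emph{weighted threshold game} has a weight $w_{ij}=w_{ji}>0$ on each edge and a parameter $\gamma_i\in(0,1)$ for each player. On edge $ij$, player $i$ earns $w_{ij}\gamma_i$ at $(a,a)$, earns $w_{ij}(1-\gamma_i)$ at $(b,b)$, and earns nothing otherwise. It is a \emph{language game} if all weights equal $1$ and the $\gamma_i$ take only two values.
\end{definition}

These are pure coordination games, with edge potentials $w_{ij}\big(s_is_j-(1-\gamma_i)s_i-(1-\gamma_j)s_j\big)$. They satisfy
\begin{equation}\label{eq:delta}
\Delta_i(s)=\sum_{j\ne i}w_{ij}\big(s_j-\tfrac12\big)+\big(\gamma_i-\tfrac12\big)\sum_{j\ne i}w_{ij},
\end{equation}
where $w_{ij}=0$ if $ij$ is not an edge.

\subsection{Stochastically stable profiles}\label{ssec:stability}

We describe mistakes by their exponential order, as in \citet{Sandholm10}.

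\begin{definition}
A \emph{cost function} is a nondecreasing, polynomial-time computable map $c\colon\mathbb{Q}\to\mathbb{Q}$ with $c(\ell)=0$ for $\ell<0$ and $c(\ell)>0$ for $\ell>0$. It is \emph{logit}, with precision $\beta>0$, if $c(\ell)=\beta\ell$ for all $\ell>0$. It is \emph{uniform} if $c(\ell)=1$ for all $\ell>0$.
\end{definition}

Each player $i$ has a cost function $c_i$. In each period one player is drawn uniformly at random. If changing her action would lower her payoff by $\ell$, she changes it with probability $\eps^{c_i(\ell)+o(1)}$ as $\eps\to0$. We call $c_i(\ell)$ the \emph{cost} of the move, so strict improvements are free. The resulting Markov chain has a unique stationary distribution $\mu_\eps$.

\begin{definition}
A profile $s$ is \emph{stochastically stable} if $\log\mu_\eps(s)/\log\eps\to0$ as $\eps\to0$.
\end{definition}

Let $W(s)$ be the least total cost of a set of moves that forms a spanning tree on the profiles, directed towards $s$. By the Markov chain tree theorem \citep{FW84,Young93}, the ratio in the definition tends to $W(s)-\min W$. The stable profiles are thus the minimisers of $W$, and they depend only on the costs. If the switching probabilities are within constant factors of $\eps^{c_i(\ell)}$, then they are exactly the profiles whose probability does not tend to zero.

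\section{Results}\label{sec:results}

Section~\ref{ssec:dichotomy} states the dichotomy and Section~\ref{ssec:sketch} sketches its proof. Section~\ref{ssec:language} turns to the language game.

\subsection{A dichotomy for models of mistakes}\label{ssec:dichotomy}

We parameterise the problem by the finite, nonempty family $\Ccal$ of cost functions that players may have. If $\Ccal$ has one member, then everybody errs in the same way.

\begin{definition}[\Prob{$[\Ccal]$}]
The input is a pairwise-potential pure coordination polymatrix game, a cost function from $\Ccal$ for each player, and a player $i$. The task is to decide whether $i$ chooses $a$ in some stochastically stable profile.
\end{definition}

Say that a game \emph{$\alpha$-selects} an action if, in every stochastically stable profile, a share of at least $1-\alpha$ of the players choose that action.

\begin{theorem}\label{thm:main}
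If $\Ccal$ consists of a single logit cost function, then \Prob$[\Ccal]$ can be solved in polynomial time. Otherwise it is \PSPACE-complete. In that case, for every fixed $\alpha\in(0,\frac12)$, it is also \PSPACE-hard to distinguish weighted threshold games that $\alpha$-select $a$ from those that $\alpha$-select $b$.
\end{theorem}

The tractable case combines the results of \citet{Blume93} and \citet{DEGNY23}. Our contribution is the rest of the theorem.

The tractable case is also fragile with respect to payoffs. Multiplying a logit player's precision by a constant has the same effect as multiplying her payoffs by that constant. Applying Theorem~\ref{thm:main} with precisions $\beta$ and $(1+\eta)\beta$ therefore gives the following.

\begin{corollary}
Fix a rational $\eta>0$ and let all players have the same logit cost function. Stochastic stability is \PSPACE-hard for the pure coordination games obtained from weighted threshold games by multiplying the payoffs of some players by $1+\eta$.
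\end{corollary}

\subsection{Computing with mistakes}\label{ssec:sketch}

We reduce from the problem of evaluating a quantified Boolean formula. The reduction has three steps. The first two concern abstract \emph{switches}, which turn on and off at rates that are powers of $\eps$.

\paragraph{Switches can evaluate the formula.}
Suppose first that a switch can help another to turn on without feeling any effect in return. Give each variable two switches, one for each truth value. Each is on only rarely, and both are on together far more rarely. Inner variables flicker much faster than outer ones. A memory switch records whether the rest of the formula was true during a recent episode in which a given value was on. It remembers for long enough to bridge the gap between two such episodes, but not the gap between episodes in which both values are on. A quantifier is then a conjunction or disjunction of two memories. Trying one value at a time and storing the result is an idea familiar from the pebbling reduction of \citet{GLT80}. Here rarity takes the place of a limit on the number of pebbles.

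\paragraph{Unequal sensitivity gives one-way influence.}
In a game all links run both ways. As Section~\ref{ssec:example} suggests, however, some switches can be made $\rho>1$ times as sensitive to their links as others. We replace each one-way link from $u$ to $v$ by a path
\[
u\;\text{---}\;g\;\text{---}\;q\;\text{---}\;v,
\]
in which $g$ is fast, $q$ is faster, and only $q$ has the higher sensitivity. With suitable strengths, the effect of $v$ on $u$ vanishes while the effect of $u$ on $v$ takes any value that we like. The strengths are of order $1/(\rho-1)$, which is why the construction fails only for a common logit rule.

\paragraph{Groups of players act as switches.}
Finally, each switch becomes a large, tightly knit population. Its size sets its speed. The payoff $d$ at stake for a lone dissenter sets its sensitivity, which is proportional to $c(d)/d$. Outside the tractable case this ratio takes at least two values. We show that partial or simultaneous tipping of populations does not disturb the simulation.

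\subsection{The language game}\label{ssec:language}

\citet{DEGNY23} show that finding a welfare-optimal equilibrium of a language game is \NP-hard. Predicting its long-run outcome under the original model of mistakes is \PSPACE-complete.

\begin{theorem}\label{thm:language}
If all players have the same uniform cost function, then \Prob{} is \PSPACE-complete even for language games. For every fixed $\alpha\in(0,\frac12)$, it is \PSPACE-hard to distinguish language games that $\alpha$-select $a$ from those that $\alpha$-select $b$.
\end{theorem}

The proof replaces the edge weights by the densities of an explicit pseudo-random graph. The two values of $\gamma_i$ are part of the input and lie on either side of $1/2$. Our graphs have large degree, and our results concern the limit $\eps\to0$. We do not settle the cases of fixed thresholds, bounded degree, or a fixed level of noise.

\appendix
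\section*{APPENDIX}
\section{Proofs}

We write $X\lesssim Y$ if $X/Y$ stays bounded as $\eps\to0$ with the instance held fixed. We write $y^+=\max\{y,0\}$ and drop the subscript from $\mu_\eps$.

All chains below run in continuous time. The \emph{flow} along a transition is its rate times the stationary probability of its source. We repeatedly use \emph{flow balance}: the flow into any set of states equals the flow out of it.

\begin{definition}
A \emph{system} consists of a finite set of switches and, for each state $x$ (an assignment of $0$ or $1$ to every switch), a real cost $\kappa(x,v)$ of flipping switch $v$. We write this cost as $U_v$ when $x_v=0$ and as $D_v$ when $x_v=1$. A \emph{$\delta$-realisation} is a family of chains, indexed by $\eps$, that flip one switch at a time, at rates $q(x,v)$ satisfying
\[
\eps^{\kappa(x,v)+\delta}\lesssim q(x,v)\lesssim\eps^{\kappa(x,v)-\delta}.
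\]
\end{definition}

Costs of switches may be negative. Adding a constant to all of them only rescales time.

Throughout, $\psi=Q_1z_1\cdots Q_kz_k\,\varphi$ is a quantified Boolean formula with $\varphi$ in conjunctive normal form, and $[\psi]\in\{0,1\}$ is its truth value. Computing $[\psi]$ is \PSPACE-complete \citep{SM73}.

\subsection{From formulas to one-way systems}

A system is \emph{one-way} if there are a digraph on the switches and a number $L>0$ such that every $D_v$ is constant and every $U_v$ is a constant minus $L\sum_{u\to v}x_u$.

\begin{lemma}\label{lem:oneway}
Given $\psi$, one can construct in polynomial time a one-way system, with polynomially bounded integer costs and a switch $\so$, such that $\mu(x_{\so}=[\psi])\to1$ in every $1$-realisation.
\end{lemma}

\begin{proof}
We use the same symbol for a switch and its state. Put
\[
R=9k+11,\qquad L=4R,\qquad t_i=(k+2-i)L\quad(0\le i\le k).
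\]
For $1\le i\le k$ and $e\in\{0,1\}$ there are two switches:
\begin{itemize}
\item a \emph{rail} $\sr_{i,e}$, with $U=t_i+R$ and $D=t_i$;
\item a \emph{memory} $\sm_{i,e}$, with $U=t_i+L(2-\sr_{i,e}-\so_{i+1})$ and $D=t_i+R+5$.
\end{itemize}
The remaining switches are \emph{gates}. A gate with threshold $\tau$ and parameter $S$ has $D=S$ and $U=S+L(\tau-\frac12-j)$, where $j$ is the number of its inputs that are on. Suitable thresholds give conjunctions and disjunctions. The gates are as follows.
\begin{itemize}
\item Each clause has a gate with $S=L$. It is the disjunction of those $\sr_{i,e}$ for which $z_i=e$ satisfies the clause.
\item The gate $\so_{k+1}$ has $S=0$ and is the conjunction of the clause gates.
\item For $i\le k$, the gate $\so_i$ has $S=0$ and inputs $\sm_{i,0}$ and $\sm_{i,1}$. It is a conjunction if $Q_i=\forall$ and a disjunction if $Q_i=\exists$.
\end{itemize}
Every input of a gate with parameter $S$ has $D\ge S+L$. We take $\so=\so_1$.

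Fix a $1$-realisation. Call a set $E$ of states \emph{$t$-slow} if the rate of leaving $E$ is $\lesssim\eps^{t}$ at each of its states. The flow into such a set is $\lesssim\eps^t\mu(E)$. A gate is \emph{wrong} if it is off while $j\ge\tau$, or on while $j<\tau$.

\begin{claim}\label{cl:gate}
If $E$ is $(2L-1)$-slow, then $\mu(E\cap\{\text{the gate is wrong}\})\lesssim\eps^{R}\mu(E)$ for every gate.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:gate}]
Split $E$ into $E^+$, where $j\ge\tau$, and $E^-$. The set $E^+$ can be left only by leaving $E$ or by turning off an input, so it is $(S+L-1)$-slow. Hence the flows into $E^+$ and into $E^-$ are both $\lesssim\eps^{S+L-1}\mu(E)$.

The part of $E^+$ where the gate is off receives flow $\lesssim\eps^{S-1}\mu(E)$ and is left at rate $\gtrsim\eps^{S-L/2+1}$. The part of $E^-$ where the gate is on receives flow $\lesssim\eps^{S+L/2-1}\mu(E)$ and is left at rate $\gtrsim\eps^{S+1}$. Both parts have mass $\lesssim\eps^{L/2-2}\mu(E)$, and $L/2-2\ge R$.
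\end{proof}

For $z\in\{0,1\}^{i-1}$, let $\psi(z)$ be the formula that remains when the first $i-1$ variables are set to $z$.

\begin{claim}\label{cl:induction}
Let $1\le i\le k+1$, let $z\in\{0,1\}^{i-1}$, and let $E$ be $(t_{i-1}-1)$-slow.
\begin{enumerate}[label=(\alph*)]
\item If $\psi(z)$ is true and $\sr_{j,z_j}=1$ on $E$ for all $j<i$, then $\mu(E,\so_i=0)\lesssim\eps\,\mu(E)$.
\item If $\psi(z)$ is false and $\sr_{j,1-z_j}=0$ on $E$ for all $j<i$, then $\mu(E,\so_i=1)\lesssim\eps^{9i}\mu(E)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:induction}]
We use downward induction on $i$. Since $t_{i-1}\ge2L$ and $9i\le R$, Claim~\ref{cl:gate} allows us to ignore the states of $E$ in which some gate is wrong. This settles the case $i=k+1$. For $i\le k$ it remains to prove the same bounds with $\so_i$ replaced by $\sm=\sm_{i,e}$, assuming that $\psi(z,e)$ is true in (a) and false in (b). Write $\sr=\sr_{i,e}$ and $\bar\sr=\sr_{i,1-e}$, and note that $E$ is $(t_i+L-1)$-slow.

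(a) The set $E'=E\cap\{\sm=0,\sr=1\}$ is $(t_i-1)$-slow. By induction, $\so_{i+1}=1$ on at least half of its mass when $\eps$ is small. The flow out of $E\cap\{\sm=0\}$ is therefore $\gtrsim\eps^{t_i+1}\mu(E')$. The flow into that set is $\lesssim\eps^{t_i+R+4}\mu(E)$, so $\mu(E')\lesssim\eps^{R+3}\mu(E)$. Flow balance for $E'$ now gives
\[
\eps^{t_i+R+1}\mu(E,\sm=0,\sr=0)\lesssim\eps^{t_i-1}\mu(E')\lesssim\eps^{t_i+R+2}\mu(E).
\]
Together these bounds yield $\mu(E,\sm=0)\lesssim\eps\,\mu(E)$.

(b) The set $E\cap\{\sr=1\}$ receives flow $\lesssim\eps^{t_i+R-1}\mu(E)$ and is left at rate $\gtrsim\eps^{t_i+1}$. Its mass is thus $\lesssim\eps^{R-2}\mu(E)$, and the same holds for $\bar\sr$. It follows that $E\cap\{\sr=\bar\sr=1\}$ receives flow $\lesssim\eps^{t_i+2R-3}\mu(E)$ and has mass $\lesssim\eps^{2R-4}\mu(E)$. The set $E\cap\{\sr=1,\bar\sr=0\}$ is $(t_i-1)$-slow, so the induction hypothesis applies to it. As $9(i+1)\le R-2$, we obtain
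\[
\mu(E,\sr=\so_{i+1}=1)\lesssim\big(\eps^{R-2+9(i+1)}+\eps^{2R-4}\big)\mu(E)\lesssim\eps^{R+9i+7}\mu(E).
\]
Hence $E\cap\{\sm=1\}$ receives flow $\lesssim(\eps^{t_i+R+9i+6}+\eps^{t_i+L-1})\mu(E)$. It is left at rate $\gtrsim\eps^{t_i+R+6}$, so its mass is $\lesssim\eps^{9i}\mu(E)$.
\end{proof}

The lemma is the case $i=1$ of Claim~\ref{cl:induction}, with $E$ the whole state space.
\end{proof}

\subsection{From one-way systems to two-way systems}

We first record a version of the familiar principle that fast variables can be averaged out. Suppose that the switches are divided into \emph{slow} ones, with state $y$, and $\nu$ \emph{fast} ones, with state $z$. Suppose also that the costs $U_f$ and $D_f$ of each fast switch $f$ depend only on $y$. Put
\[
V_f(1)=(U_f-D_f)^+,\qquad V_f(0)=(D_f-U_f)^+,\qquad V(z\mid y)=\sum_fV_f(z_f).
\]

\begin{lemma}\label{lem:average}
Suppose that every cost of a slow switch exceeds every cost of a fast switch by at least $\max V$. Then, in every $\delta$-realisation,
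\begin{equation}\label{eq:conditional}
\eps^{V(z\mid y)+2\nu\delta}\lesssim\mu(z\mid y)\lesssim\eps^{V(z\mid y)-2\nu\delta}.
\end{equation}
Moreover, the distribution of $y$ is stationary for a $(2\nu+1)\delta$-realisation of the system on the slow switches with costs
\begin{equation}\label{eq:reduced}
\bar\kappa(y,v)=\min_z\big[V(z\mid y)+\kappa((y,z),v)\big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$ and $z$. Let $\kappa_f^{\rm in}$ and $\kappa_f^{\rm out}$ be the costs of flipping $f$ to and from $z_f$, so that $V_f(z_f)=(\kappa_f^{\rm in}-\kappa_f^{\rm out})^+$. For a set $A$ of fast switches, let $E_A$ be the event that the slow state is $y$ and the switches in $A$ agree with $z$. We show by induction on $|A|$ that, up to constant factors, $\mu(E_A)/\mu(E_\emptyset)$ lies between the two quantities $\eps^{\sum_{f\in A}V_f(z_f)\pm2|A|\delta}$.

Consider the upper bound. If $V_f(z_f)=0$ for some $f\in A$, use $E_A\subseteq E_{A\setminus f}$. Otherwise let $\kappa_0$ be the least cost of a slow switch. The set $E_\emptyset$ is $(\kappa_0-\delta)$-slow, so flow balance gives
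\[
\mu(E_A)\sum_{f\in A}\eps^{\kappa_f^{\rm out}+\delta}\lesssim\sum_{f\in A}\mu(E_{A\setminus f})\,\eps^{\kappa_f^{\rm in}-\delta}+\mu(E_\emptyset)\,\eps^{\kappa_0-\delta}.
\]
Thus $\mu(E_A)\lesssim\sum_{f\in A}\mu(E_{A\setminus f})\eps^{V_f(z_f)-2\delta}+\mu(E_\emptyset)\eps^{\max V-2\delta}$, as required.

For the lower bound, choose $f\in A$ with the least $\kappa_f^{\rm out}$. Flow balance for $E_A$ gives
\[
\mu(E_{A\setminus f}\setminus E_A)\,\eps^{\kappa_f^{\rm in}+\delta}\lesssim\mu(E_A)\,\eps^{\kappa_f^{\rm out}-\delta}.
\]
Hence $\mu(E_A)\gtrsim\eps^{V_f(z_f)+2\delta}\mu(E_{A\setminus f})$. This proves \eqref{eq:conditional}.

Finally, flow balance for the sets $E_\emptyset$ says that the distribution of $y$ is stationary for the rates $\sum_z\mu(z\mid y)\,q((y,z),v)$. By \eqref{eq:conditional}, these rates have the stated orders.
\end{proof}

We refer to the passage to \eqref{eq:reduced} as \emph{eliminating} the fast switches. In our applications each slow cost is affine in $z$. Elimination then replaces a term $\lambda z_f$ by
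\begin{equation}\label{eq:rule}
\min\{V_f(0),\,V_f(1)+\lambda\}.
\end{equation}

A \emph{two-way system with ratio $\rho$} gives each switch a \emph{delay} $T_v$, a \emph{field} $h_v$ and a \emph{sensitivity} $\rho_v\in\{1,\rho\}$. It has \emph{couplings} $J_{uv}=J_{vu}\ge0$ with $J_{vv}=0$. Its costs are
\[
U_v=T_v-F_v(x),\qquad D_v=T_v+F_v(x),\qquad\text{where}\quad F_v(x)=h_v+\rho_v\sum_uJ_{uv}\big(x_u-\tfrac12\big).
\]
A fast switch of such a system has $V_f(1)=(-2F_f)^+$ and $V_f(0)=(2F_f)^+$.

\begin{lemma}\label{lem:twoway}
Fix $\alpha'>0$ and a compact interval $I\subset(1,\infty)$. Given $\psi$, one can compute polynomially bounded positive integers $N$ and $H$ with the following property. For every rational $\rho\in I$, one can construct in polynomial time a two-way system with ratio $\rho$ and $N$ switches, together with a set $O$ of at least $(1-\alpha')N$ switches, such that:
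\begin{enumerate}[label=(\roman*)]
\item all fields have the same absolute value $\theta$;
\item $\theta$, $|T_v|$ and $\rho\sum_uJ_{uv}$ are at most $H$ for every $v$;
\item $\mu(x_v=[\psi]\text{ for all }v\in O)\to1$ in every $\delta$-realisation, where $\delta=(2N+1)^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the switches of Lemma~\ref{lem:oneway}, and give them sensitivity $1$. We add three layers of switches, each faster than the last. The delays of a layer do not affect the result of eliminating it. We may therefore fix the delays at the end, from the slowest layer to the fastest, low enough for Lemma~\ref{lem:average} to apply each time.

\medskip\noindent\emph{The first two layers.}
Put
\[
J_1=\frac L2,\qquad J_2=\frac{L}{2(\rho-1)},\qquad J_3=2\rho J_2.
\]
For each arc $u\to v$, add a switch $g$ of sensitivity $1$ to the first layer and a switch $q$ of sensitivity $\rho$ to the second. Set $J_{ug}=J_1$, $J_{gq}=J_2$ and $J_{qv}=J_3$. Choose the fields of $g$ and $q$ so that
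\[
F_g=J_1(x_u-1)+J_2(x_q-1),\qquad F_q=\rho J_2(x_g-1)+\rho J_3x_v.
\]

We first eliminate $q$. If $x_v=0$, then $V_q(0)=0$ and $V_q(1)=J_3(1-x_g)$. If $x_v=1$, then $V_q(1)=0$ and $V_q(0)\ge2\rho(J_3-J_2)\ge J_3$. Recall that $U_w$ is evaluated at $x_w=0$ and $D_w$ at $x_w=1$. Rule \eqref{eq:rule} makes the following replacements.
\[
\begin{array}{l|cccc}
\text{cost} & U_g & D_g & U_v & D_v\\ \hline
\text{term} & -J_2x_q & J_2x_q & -J_3x_q & J_3x_q\\
\text{replacement} & -J_2x_v & J_2x_v & -J_3x_g & J_3
\end{array}
\]

We next eliminate $g$, which now has $V_g(0)=0$ and $V_g(1)=2J_1(1-x_u)+2J_2(1-x_v)$. The term $-J_1x_g$ in $U_u$ is replaced by $0$, because $V_g(1)\ge2J_1$ when $x_u=0$. The term $J_1x_g$ in $D_u$ is also replaced by $0$. The term $-J_3x_g$ in $U_v$ is replaced by
\[
\min\{0,\;2J_1(1-x_u)+2J_2-J_3\}=\min\{0,\;L(1-x_u)-L\}=-Lx_u.
\]
So each original switch $v$ ends up with a constant $D_v$, and with $U_v$ equal to a constant minus $L\sum_{u\to v}x_u$. Choose $T_v$ and $h_v$ so that the two constants are those of Lemma~\ref{lem:oneway}.

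\medskip\noindent\emph{The third layer.}
This layer equalises the fields and supplies $O$. All its switches have sensitivity $1$. Let $\theta\ge1$ be an integer bound on the absolute values of the fields chosen so far.

For each existing switch $v$, replace its field $h_v$ by $\theta$ and attach four \emph{anchors}. Each anchor has field $-\theta$ and is coupled only to $v$, with strength $J=(\theta-h_v)/(2\rho_v)$. When all four are off, $F_v$ has its former value. An anchor has $V(0)=0$ and $V(1)\ge2\theta-J\ge\theta\ge\rho_vJ$. By \eqref{eq:rule}, eliminating the anchors restores the former costs.

Also add pairs of \emph{followers}, each coupled only to $\so$, with strength $4\theta$. In each pair, one follower has field $\theta$ and the other has field $-\theta$. By \eqref{eq:rule}, eliminating the first adds $0$ to $U_{\so}$ and $2\theta$ to $D_{\so}$. Eliminating the second adds $2\theta$ to $U_{\so}$ and $0$ to $D_{\so}$. We compensate by lowering $T_{\so}$ by $2\theta$ for each pair. Let $O$ be the set of followers, and take enough pairs that $|O|\ge(1-\alpha')N$.

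\medskip
The number of switches does not depend on $\rho$, and all parameters are polynomially bounded uniformly over $\rho\in I$. This gives (i) and (ii). Three applications of Lemma~\ref{lem:average} turn a $\delta$-realisation into a $1$-realisation of the one-way system, so $\mu(x_{\so}=[\psi])\to1$. A follower that disagrees with $\so$ contributes at least $2\theta\ge2$ to $V$. Since $2N\delta<1$, the bound \eqref{eq:conditional} gives (iii).
\end{proof}

\subsection{From two-way systems to games}\label{app:games}

Assume that $\Ccal$ is not a single logit cost function. From now on, the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $\Ccal$.

\paragraph{Two sensitivities.}
There are $c_1,c_2\in\Ccal$, possibly equal, and positive rationals $e_1,e_2$ with $c_1(e_1)/e_1<c_2(e_2)/e_2$. Fix a rational $\eta\in(0,e_1)$ such that $c_1(e_1)/(e_1-\eta)<c_2(e_2)/(e_2+\eta)$. Put $I_1=[e_1-\eta,e_1]$ and $I_2=[e_2,e_2+\eta]$. For rationals $d_1\in I_1$ and $d_2\in I_2$, define
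\[
\beta_t=\frac{c_t(d_t)}{2d_t}\quad(t=1,2),\qquad\rho=\frac{\beta_2}{\beta_1}.
\]
By monotonicity, $\rho$ lies in a compact interval $I\subset(1,\infty)$ that does not depend on $d_1$ and $d_2$.

Take $N$ and $H$ from Lemma~\ref{lem:twoway}, and put $K=CH^2(2N+1)^5$ for a sufficiently large integer constant $C$. Cut $I_t$ into $K$ equal parts, and let $d_t$ be the midpoint of a part over which $c_t$ increases least. Then
\begin{equation}\label{eq:flat}
|c_t(d)-c_t(d_t)|=O(1/K)\qquad\text{whenever }|d-d_t|\le\eta/(2K).
\end{equation}
Construct the two-way system for the resulting $\rho$. Write $(c_v,d_v,\beta_v)$ for $(c_1,d_1,\beta_1)$ if $\rho_v=1$, and for $(c_2,d_2,\beta_2)$ otherwise.

\paragraph{Populations.}
Switch $v$ becomes a population of $m_v$ players with cost function $c_v$. Here $m_v$ is the least integer $m$ such that
\[
\sum_{j=0}^{m-1}c_v\big(d_v(1-2j/m)\big)\ge K^{13}+K^{11}T_v.
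\]
Extend $c_v$ monotonically to the reals. Comparing a monotone sum with an integral gives, for $|f|\le d_v/2$,
\begin{equation}\label{eq:riemann}
\sum_{j=0}^{m-1}c_v\big(d_v(1-2j/m)+f\big)=\frac{m}{2d_v}\int_0^{d_v+f}c_v(\ell)\,d\ell+O(1).
\end{equation}
So $m_v=\Theta(K^{13})$, and the inequality that defines $m_v$ is tight up to $O(1)$.

At a given profile, let $\sigma_v$ be the share of population $v$ that plays $a$. We want its members to have $\Delta_i$ close to
\begin{equation}\label{eq:G}
G_v(\sigma)=d_v(2\sigma_v-1)+\frac{K^{11}F_v(\sigma)}{\beta_vm_v}.
\end{equation}
The second term is always $O(H/K^2)$. A move by one player outside $v$ changes it by $O(HK^{-15})$.

Call a pure coordination game on these players \emph{faithful} if it has the following properties, where $v$ denotes the population of player $i$.
\begin{enumerate}[label=\textbf{(P\arabic*)},ref=(P\arabic*),leftmargin=3.5em]
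\item\label{P1} At every profile, $|\Delta_i-G_v(\sigma)|\le K^{-3}$ for all but at most $K^7$ players. We call the others \emph{exceptional} at that profile.
\item\label{P2} If all but at most $K^7$ members of a population play the same action, then every member strictly prefers that action.
\item\label{P3} $|\Delta_i|\le2d_v$ for every player at every profile. In particular, every move costs $O(1)$.
\end{enumerate}

A profile is \emph{unanimous} if each population plays a single action. We identify unanimous profiles with states $x$ of the two-way system, and write $x^v$ for $x$ with switch $v$ flipped.

\begin{lemma}\label{lem:game}
In a faithful game, every stochastically stable profile is unanimous and has $x_v=[\psi]$ for all $v\in O$.
\end{lemma}

\begin{proof}
Stability depends only on costs. We may therefore work with the chain in which a move of cost $c$ has rate exactly $\eps^c$, and show that its stationary distribution concentrates on the profiles described.

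Fix a unanimous profile $x$. A member of $v$ \emph{dissents} if she does not play $x_v$. Put
\[
\ell_v(j)=d_v\Big(1-\frac{2j}{m_v}\Big)+(2x_v-1)\frac{K^{11}F_v(x)}{\beta_vm_v}.
\]
According to \eqref{eq:G}, this is the advantage of playing $x_v$ when $j$ members of $v$, and no other players, dissent. From \eqref{eq:flat}, \eqref{eq:riemann} and the definition of $\beta_v$, we obtain
\begin{equation}\label{eq:barrier}
\sum_{j<m_v}c_v(\ell_v(j))=K^{13}+K^{11}\kappa(x,v)+O(HK^{10}).
\end{equation}
Consecutive values of $\ell_v$ differ by $\Theta(K^{-13})$, and $c_v$ is monotone. This gives the \emph{shift rule}: shifting all arguments by $t=O(1)$ changes any partial sum in \eqref{eq:barrier} by $O(1+K^{13}|t|)$.

The first three claims estimate the costs of paths, that is, of sequences of moves.

\begin{claim}\label{cl:cheap}
There is a path from $x$ to $x^v$, in which each member of $v$ moves once and nobody else moves, of cost at most $K^{13}+K^{11}\kappa(x,v)+O(HK^{10})$. From every profile there is a path of cost $O(NK^{10})$ to some unanimous profile.
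\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cheap}]
While more than $K^7$ members of $v$ have not moved, move one of them who is not exceptional. After $j$ moves, the next costs at most $c_v(\ell_v(j)+K^{-3})$. The last $K^7$ moves are free by \ref{P2}. Now apply \eqref{eq:barrier} and the shift rule.

For the second statement, treat the populations in turn. Suppose that $G_v\ge0$, the other case being symmetric. Move members of $v$ from $b$ to $a$. After $O(K^{10})$ moves, either all play $a$ or $G_v>K^{-3}$. In the latter case the rest can move for free, by \ref{P1} and then \ref{P2}.
\end{proof}

\begin{claim}\label{cl:dear}
Consider a path that starts at $x$, and let $n_u$ be the number of members of $u$ who dissent at some point along it. Fix $v$ and put $Z=\sum_{u\ne v}n_u$. The path costs at least
\[
\sum_{j<n_v}c_v(\ell_v(j))+\Omega(Z)-O(K^{10}).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:dear}]
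We count only the first move of each player. Rank the movers of each population $u$ by the time of this move. For $j\le n_u$, define a profile $s^{u,j}$ as follows. The first $j$ movers of $u$, and all players outside $u$ who ever move, play $1-x_u$. Everybody else plays as in $x$. When any of the first $j$ movers of $u$ made her first move, the players then choosing $1-x_u$ were among those who do so in $s^{u,j}$. By monotonicity, her loss was at least her advantage from playing $x_u$ at $s^{u,j}$.

For $u\ne v$, take $j=\min\{n_u,\lfloor m_u/4\rfloor\}$. By \ref{P1}, all but $K^7$ of the first $j$ movers lose at least $d_u/4$. Population $u$ thus contributes $\Omega(n_u)-O(K^7)$.

In population $v$, divide the movers into $O(K^3)$ consecutive blocks of at most $K^{10}$ players each. Apply \ref{P1} at $s^{v,j}$ for the last rank $j$ of each block. Within a block, $\ell_v$ varies by $O(K^{-3})$. So, with $O(K^{10})$ exceptions in total, the mover of rank $j+1$ loses at least $\ell_v(j)-O(K^{-3}+HZK^{-15})$. By the shift rule, population $v$ contributes at least
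\[
\sum_{j<n_v}c_v(\ell_v(j))-O(K^{10}+HZ/K^2).
\]
The term $HZ/K^2$ is absorbed by the contribution $\Omega(Z)$ of the other populations.
\end{proof}

Let $B_x$ be the set of profiles from which a path of zero cost leads to $x$. By \ref{P2}, it contains every profile one move away from $x$, and it contains no other unanimous profile.

\begin{claim}\label{cl:exit}
For each profile $s\notin B_x$ there is a population $v=v(s)$ such that every path from $x$ to $s$ costs at least
\[
K^{13}+K^{11}\kappa(x,v)+\Omega(Z_s)-O(HK^{10}),
\]
where $Z_s$ is the number of dissenters outside $v$ at $s$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:exit}]
Starting from $s$, let dissenters return for as long as one of them can do so for free. Some population $v$ still has dissenters at the end. By \ref{P2} it has more than $K^7$ of them, so one is not exceptional. She does not strictly gain by returning. On any path from $x$ to $s$, the number $n_v$ is at least the number of these remaining dissenters. Therefore $\ell_v(n_v)\le K^{-3}+O(HZ_sK^{-15})$, and the terms with $j\ge n_v$ in \eqref{eq:barrier} sum to $O(K^{10}+HZ_s/K^2)$. Now apply Claim~\ref{cl:dear}, noting that $Z\ge Z_s$.
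\end{proof}

To pass from costs to probabilities we use a standard estimate.
\begin{itemize}
\item[($*$)] Let $A$ be a set of profiles, from each of which a path of zero cost leads out of $A$. Starting at $s\in A$, the expected time to leave $A$ is $\lesssim1$. The probability of first leaving at $s'$ is $\lesssim\eps^{c}$, where $c$ is the least cost of a path from $s$ to $s'$.
\end{itemize}
To see this, run the chain by offering moves to random players at a constant rate. The probability of leaving $A$ within $|A|$ offers is $\gtrsim1$, so the expected number of visits to each profile of $A$ is $\lesssim1$. Decompose a trajectory at its last visit to $s$, then at its last visit to the next profile, and so on. This bounds the exit probability by a finite sum over self-avoiding paths from $s$ to $s'$. Each term is a product of transition probabilities and expected numbers of visits, which gives ($*$).

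Now watch the chain only while it is at unanimous profiles. This \emph{trace} is a Markov chain whose stationary distribution $\hat\mu$ is $\mu$ conditioned on unanimity; see, for example, \citet{BL10}. Its rate $\hat q(x,y)$ is the rate at which excursions that end at $y$ set out from $x$.

\begin{claim}\label{cl:trace}
The stationary probability of unanimity tends to $1$. Up to constant factors, $\hat q(x,x^v)$ lies between the two quantities $\eps^{K^{13}+K^{11}\kappa(x,v)\pm O(HK^{10})}$. If $y$ differs from $x$ in more than one switch, then $\hat q(x,y)\lesssim\eps^{K^{13}+\Omega(K^{13})}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:trace}]
By Claim~\ref{cl:cheap}, there is a number $M=O(NK^{10})$ such that, from any profile, the chain reaches unanimity within one unit of time with probability $\gtrsim\eps^{M}$. The time needed to reach unanimity thus has mean $\lesssim\eps^{-M}$. The probability that it exceeds $t^*=\eps^{-M-1}$ vanishes faster than any power of $\eps$.

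Excursions leave $x$ at a rate that tends to zero, by \ref{P2}. By ($*$), they take expected time $\lesssim1$ to return to $x$ or to leave $B_x$. By ($*$) and Claim~\ref{cl:exit}, excursions that leave $B_x$ occur at rate $\lesssim\eps^{K^{13}/2}$, and they last a further expected time $\lesssim\eps^{-M}$. This proves the first statement.

The lower bound on $\hat q(x,x^v)$ follows from Claim~\ref{cl:cheap}. For the upper bounds, note that an excursion that ends at $y\ne x$ must leave $B_x$. The rate at which it first does so at $s$ is bounded by ($*$) and Claim~\ref{cl:exit}. If $y=x^{v(s)}$, this is the bound we need. It remains to show that excursions which leave at $s$ and end with $y_u\ne x_u$, for some $u\ne v(s)$, occur at rate $\lesssim\eps^{K^{13}+\Omega(K^{13})}$. If $Z_s>m_u/8$, this is immediate from Claim~\ref{cl:exit}. So assume that $u$ has at most $m_u/8$ dissenters at $s$.

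Consider an auxiliary chain in which population $u$ starts as in $s$ and all other players are frozen at $1-x_u$. Both $\Delta_i$ and $c_u$ are monotone. The standard coupling of attractive systems \citep[Chapter~III]{Liggett85} therefore keeps every dissenter of $u$ in the true chain a dissenter in the auxiliary chain.

In the auxiliary chain, any set of at most $m_u/4$ dissenters can return for free, by \ref{P1} and \ref{P2}. A path from at most $m_u/8$ dissenters to more than $m_u/4$ costs $\Omega(K^{13})$. Indeed, take the first $\lfloor m_u/4\rfloor$ players to dissent, listing the initial dissenters first. As in Claim~\ref{cl:dear}, all but $m_u/8+K^7$ of them lose at least $d_u/4$. Apply ($*$) to the set of states with between $1$ and $m_u/4$ dissenters, both at the start and after each departure from the state with none. The probability of exceeding $m_u/4$ dissenters by time $t^*$ is then $\lesssim t^*\eps^{\Omega(K^{13})}\lesssim\eps^{\Omega(K^{13})}$.

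So the true chain goes from $s$ to a first unanimous profile with $y_u\ne x_u$ with probability $\lesssim\eps^{\Omega(K^{13})}$. Multiplying by the rate of leaving $B_x$ at $s$, which is $\lesssim\eps^{K^{13}-O(HK^{11})}$, completes the proof.
\end{proof}

It remains to remove the transitions of the trace that flip several switches. Flow balance at single states, with Claim~\ref{cl:trace}, gives $\hat\mu(x^v)\lesssim\eps^{-O(HK^{11})}\hat\mu(x)$. Hence $\hat\mu(x)\lesssim\eps^{-O(NHK^{11})}\hat\mu(x')$ for all $x$ and $x'$. Delete each transition $x\to y$ that flips several switches, and send its flow along a fixed path of single flips from $x$ to $y$. This keeps $\hat\mu$ stationary. It raises the rate of a flip on that path, out of a state $x'$, by
\[
\frac{\hat\mu(x)\,\hat q(x,y)}{\hat\mu(x')}\lesssim\eps^{K^{13}+\Omega(K^{13})},
\]
which does not affect the bounds of Claim~\ref{cl:trace}. By the choice of $K$, the error $O(HK^{10})$ in those bounds is at most $\delta K^{11}$. After rescaling time we therefore have a $\delta$-realisation of the two-way system, with $\eps^{K^{11}}$ in place of $\eps$. The lemma follows from Lemma~\ref{lem:twoway}(iii) and the first statement of Claim~\ref{cl:trace}.
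\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The tractable case.}
With rates $\eps^{\beta\ell^+}$, the chain is reversible with respect to the weights $\eps^{-\beta\Phi(s)}$. The stable profiles are therefore the maximisers of $\Phi$. \citet{DEGNY23} construct a network with nonnegative capacities whose cuts between two terminals correspond to profiles, with capacity equal to a constant minus $\Phi$. Player $i$ chooses $a$ in some maximiser exactly when merging $i$ with the terminal for $a$ leaves the minimum capacity unchanged.

\paragraph{Membership in \PSPACE.}
Minimum-weight spanning arborescences can be computed in \textsf{NC} \citep{Lovasz85}, and hence in space polylogarithmic in the size of the weighted digraph \citep{Borodin77}. Our digraph has $2^n$ vertices, and the cost of any arc can be computed in polynomial time. Each $W(s)$ can thus be computed in polynomial space, one bit at a time. We compare these values over all profiles.

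\paragraph{Hardness.}
Take the populations of Section~\ref{app:games}. Join a member of $u$ to a distinct member of $v$ by an edge of weight
\begin{equation}\label{eq:weights}
w_{vv}=\frac{2d_v}{m_v}\quad\text{if }u=v,\qquad w_{uv}=\frac{K^{11}J_{uv}}{\beta_1m_um_v}\quad\text{if }u\ne v,
\end{equation}
omitting edges of weight zero. Since $\rho_v=\beta_v/\beta_1$, equation \eqref{eq:G} becomes
\begin{equation}\label{eq:Gweights}
G_v(\sigma)=\sum_u\sum_{j\in u}w_{uv}\big(s_j-\tfrac12\big)+\frac{K^{11}h_v}{\beta_vm_v}.
\end{equation}
For each member $i$ of $v$, choose $\gamma_i$ so that the last terms of \eqref{eq:delta} and \eqref{eq:Gweights} agree. Then $\gamma_i=\frac12+O(H/K^2)$ lies in $(0,1)$. Moreover, $|\Delta_i-G_v(\sigma)|=w_{vv}/2=O(K^{-13})$ at every profile. The weighted threshold game is therefore faithful, and it can be constructed in polynomial time.

By Lemma~\ref{lem:game}, in every stable profile the populations in $O$ play $a$ if $\psi$ is true and $b$ if it is false. Any of their members can serve as the designated player. All populations have size $\Theta(K^{13})$. Taking $\alpha'$ to be a small constant multiple of $\alpha$ thus ensures that these populations contain a share of at least $1-\alpha$ of the players. \qed

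\subsection{Proof of Theorem~\ref{thm:language}}

Membership in \PSPACE{} follows from Theorem~\ref{thm:main}. Under uniform mistakes, multiplying all payoffs by a positive constant changes no cost. By the argument just given, it suffices to construct a language game that is faithful after such a scaling.

Since $c$ is constant on the positive numbers, \eqref{eq:flat} holds with $d_1=2$ and $d_2=1$. We use these values. Then $\beta_v=1/(2d_v)$, $\rho=2$ and $m_v=2(K^{13}+K^{11}T_v)+O(1)$. Consequently
\begin{equation}\label{eq:field}
\frac{K^{11}h_v}{\beta_vm_v}=\frac{d_vh_v}{K^2}+O\Big(\frac{H^2}{K^4}\Big).
\end{equation}
Give the members of $v$ the parameter $\gamma_i=\frac12+h_v/(2K^2)$. By Lemma~\ref{lem:twoway}(i), this takes only two values.

The graph is a standard pseudo-random construction; see \citet{KS06} for background. With the weights \eqref{eq:weights}, put $\omega=\max_vw_{vv}=\Theta(K^{-13})$ and $p_{uv}=w_{uv}/\omega\le1$. Number the players $1,\dots,n$ so that each population is an interval, and choose a prime $P$ with $n<P\le2n=O(NK^{13})$. Join distinct players $i\in u$ and $j\in v$ when
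\[
\big((i+j)^2\bmod P\big)<p_{uv}P.
\]
Let $Y$ be the adjacency matrix minus the matrix whose $(u,v)$ block is constantly $p_{uv}$.

The indicator of an interval modulo $P$ has nonconstant Fourier coefficients of total absolute value $O(\log P)$. For our interval, the constant coefficient is within $1/P$ of $p_{uv}$. For $t\not\equiv0$, the $P\times P$ matrix with entries $\exp(2\pi\mathrm{i}\,t(i+j)^2/P)$ has orthogonal rows, and hence has norm $\sqrt P$. Its row sums over intervals are incomplete Gauss sums, which are $O(\sqrt P\log P)$ \citep[Chapter~12]{IK04}. It follows that $Y$ has operator norm $O(N\sqrt P\log P)$, and that each row of each block of $Y$ sums to $O(\sqrt P\log^2P)$.

Scale the payoffs by $\omega$. By the bound on row sums, each member of $v$ has total edge weight $2d_v+O(K^{-3})$ inside her population and $O(H/K^2)$ outside it. Since $\omega K^7=O(K^{-6})$, this gives \ref{P2} and \ref{P3}. It also shows that the last term of \eqref{eq:delta} equals $d_vh_v/K^2+O(H^2/K^4)$. Comparing with \eqref{eq:Gweights} and \eqref{eq:field}, we find that
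\[
\Delta_i-G_v(\sigma)=\omega\big(Y(s-\tfrac12\mathbf{1})\big)_i+O(H^2/K^4).
\]
The second term is at most $K^{-3}/2$ in absolute value. At every profile, the squares of the first term sum over $i$ to at most $\omega^2\|Y\|^2n=O(N^4\log^2K)$. The first term therefore exceeds $K^{-3}/2$ in absolute value for at most $O(N^4K^6\log^2K)\le K^7$ players. This is \ref{P1}, so the scaled game is faithful. \qed

\end{document}
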